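\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[1]{\langle #1 \rangle}

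\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title{On the Howe duality for quivers and restrictions of discrete series of $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we extend the Howe duality from unitary dual pairs to products of real unitary groups attached to quivers in a convergent range.
As an application, we prove a Howe duality for tensor products and restrictions of (limits of) discrete series of $\U(p,q)$.
Each multiplicity space is zero or irreducible under the algebra of invariant differential operators, and when nonzero it determines the representation of the subgroup.
The restriction may have continuous spectrum and infinite multiplicities.
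The same holds for all tempered representations of $\GL_n(\C)$.
\end{abstract}

\tableofcontents

\section{Introduction}
In \S \ref{motivation}, we explain how theta liftings lead to our problem.
The result on restrictions is stated in \S \ref{restriction}, and the result on quivers from which it follows is in \S \ref{quivers}.
In \S \ref{vs}, we compare them with earlier works.

\subsection{Motivation}\label{motivation}
Consider a dual pair $(\U(p,q), \U(r,s))$ and an irreducible representation $\sigma$ of $\U(p,q)$.
The multiplicity space of $\sigma$ in the Weil representation is the big theta lift of $\sigma$.
It is a module over the algebra of $\U(p,q)$-invariant elements in the Weyl algebra.
By a theorem of Howe \cite{Ho2}, if it is nonzero, then it has a unique irreducible quotient, and this quotient determines $\sigma$.
For tempered $\sigma$, Atobe \cite{At} determined when the lift is nonzero, and Ichino \cite{I} computed it.

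The method of \cite{At} rests on two seesaw identities.
They relate theta lifts to the restriction problems for
\[
\U(p,q) \times \U(p',q') \subset \U(p+p',q+q')
\quad\text{and}\quad
\U(p,q) \subset \U(p,q) \times \U(p,q).
\]
Only special cases are used there, notably the Gan--Gross--Prasad case $p'+q'=1$, where the multiplicities are at most one.
In general, these restrictions have continuous spectrum, and the multiplicity spaces can be infinite dimensional (cf.~\cite{Ko}).
One should then ask for their structure, as Howe did for the Weil representation.

Let $H \subset G$ be connected real reductive groups with complexified Lie algebras $\h \subset \g$.
For irreducible Harish-Chandra modules $\pi$ of $G$ and $\sigma$ of $H$, put
\[
M(\pi,\sigma) = (\pi \otimes \sigma^\vee)/\h(\pi \otimes \sigma^\vee).
\]
The maximal $\sigma$-isotypic quotient of $\pi$ is $\sigma \otimes M(\pi,\sigma)$, and the algebra $\UU(\g)^H$ acts on $M(\pi,\sigma)$.

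\begin{problem}\label{prob}
\begin{enumerate}
\item Is $M(\pi,\sigma)$ an irreducible $\UU(\g)^H$-module when it is nonzero?
\item For fixed $\pi$, does this module determine $\sigma$?
\end{enumerate}
\end{problem}

\subsection{Restriction problems}\label{restriction}
We treat the following pairs.

\begin{defi}\label{standard}
Let $G = \prod_a \U(V_a)$ and $H = \prod_i \U(W_i)$, where $V_a$ and $W_i$ are nonzero hermitian spaces over $\C$.
Let $W_\infty = \C$ be a positive line on which $H$ acts trivially.
We call $H \subset G$ a standard pair of type I if the embedding is given by orthogonal decompositions
\[
V_a = \bigoplus_{e \in E_a} \pm W_{i(e)},
\]
where $i(e) = \infty$ is allowed, such that
\begin{itemize}
\item $\dim V_a \geq 2$ for each $a$, and each $W_i$ with $i \neq \infty$ occurs in some $V_a$;
\item if $V_a$ has only one summand, then this summand also occurs in another $V_b$.
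\end{itemize}
Standard pairs of type II are defined in the same way with complex vector spaces and the real Lie groups $\GL(V_a)$, $\GL(W_i)$.
We denote by $\TT(G)$ the set of discrete series and limits of discrete series of $G$ in type I, and the set of all irreducible tempered representations of $G$ in type II.
\end{defi}

The last condition only excludes that $H$ contains a simple factor of $G$.
Standard pairs include the tensor products $\U(p,q) \subset \U(p,q)^r$ for $r \geq 2$ and $p+q \geq 2$, the subgroups $\U(p_1,q_1) \times \dots \times \U(p_r,q_r) \subset \U(p,q)$ for $r \geq 2$, and $\U(p-k,q-l) \subset \U(p,q)$.

\begin{thm}\label{branch}
Let $H \subset G$ be a standard pair, and let $\pi \in \TT(G)$.
\begin{enumerate}
\item For every $\sigma \in \TT(H)$, the $\UU(\g)^H$-module $M(\pi,\sigma)$ is zero or irreducible.
\item If $\sigma, \sigma' \in \TT(H)$ and $M(\pi,\sigma) \cong M(\pi,\sigma') \neq 0$, then $\sigma \cong \sigma'$.
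\end{enumerate}
\end{thm}

\begin{cor}\label{unitary}
In the situation of Theorem \ref{branch}, write the restriction of the unitary representation $\pi$ as a direct integral $\int^\oplus \sigma \,\widehat\otimes\, \HH_\sigma \, d\kappa(\sigma)$.
For $\kappa$-almost every $\sigma \in \TT(H)$ with $\HH_\sigma \neq 0$, the Hilbert space $\HH_\sigma$ is a completion of the irreducible module $M(\pi,\sigma)$.
In particular, the unitary multiplicity of $\sigma$ is then equal to the algebraic one.
\end{cor}

In type I, this applies to every discrete series occurring as a direct summand of $\pi|_H$.
In type II, it applies to the whole spectrum, since $\pi|_H$ is tempered.

\begin{example}[Gan--Gross--Prasad case]
Let $G = \U(p+1,q)$ and $H = \U(p,q)$.
Then $\UU(\g)^H$ is generated by the centers of $\UU(\g)$ and $\UU(\h)$.
So Theorem \ref{branch} says that $\dim M(\pi,\sigma) \leq 1$, and that at most one $\sigma$ with a given infinitesimal character occurs.
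These statements are known (see \cite{SZ}, \cite{He}, \cite{X}, and \cite{M1} for Harish-Chandra modules).
\end{example}

\begin{example}[Infinite multiplicities]
Let $D_a^\pm$ be the discrete series of $\mathrm{SU}(1,1)$ with extreme weight $\pm a$, extended to $\U(1,1)$ by central characters.
Put $\pi = D_a^+ \otimes D_b^+ \otimes D_c^-$, and let $a+b+c+d$ be even, with matching central characters.
By \cite{Re}, the restriction to the diagonal has continuous spectrum and contains $D_d^+$ infinitely many times.
It contains $D_d^-$ exactly $1+(c-a-b-d)/2$ times if $c \geq a+b+d$.
The two multiplicity spaces are then completions of two inequivalent irreducible modules over one algebra.
\end{example}

\subsection{Quivers}\label{quivers}
Theorem \ref{branch} is deduced from a statement on the Weil representation alone.
Place a hermitian space $V_i$ at each vertex of a quiver, and the Weil representation of the pair $(\U(V_i), \U(V_{i'}))$ on each arrow $i \to i'$.
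One vertex $\infty$ carries a line and no group.
Let $J$ be the collection of the signatures.
We denote by $M_J(\chi)$ the coinvariants of the tensor product of these Weil representations with respect to a character $\chi$ of $\prod_{i \neq \infty} \U(V_i)$.
There is no second group in general.
Its role is played by the algebra $A$ of invariants in the Weyl algebra, which does not depend on $J$.

\begin{thm}[{Theorem \ref{main}}]
Suppose that the quiver is convergent (Definition \ref{conv}).
Then $M_J(\chi)$ is zero or an irreducible $A$-module.
The nonzero modules $M_J(\chi)$ for different $J$ are inequivalent.
\end{thm}

The second assertion is a theta dichotomy for quivers.
Theorem \ref{main} also contains a tower property and criteria for non-vanishing and for finite dimensionality.
The criteria are given in terms of a Lagrangian subvariety $Y_J$ of a Nakajima quiver variety.

The proof consists of three steps.
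First, we show that translating $\chi$ in a suitable direction loses no information on submodules.
Next, we show that $Y_J$ is smooth and connected.
Finally, the translates of $M_J(\chi)$ form a module with multiplicity at most one along $Y_J$, so that Gabber's theorem forces irreducibility.

\subsection{Comparison with earlier works}\label{vs}
When $H$ is a maximal compact subgroup, Problem \ref{prob} (1) has a classical affirmative answer (see \cite{LM}).
For non-compact $H$, the closest work is by Kitagawa \cite{Ki}.
He proved irreducibility criteria for generalized Verma modules, cohomologically induced modules and discrete series, for discretely decomposable restrictions.
We assume no discrete decomposability, but we treat only standard pairs.

Our main tools are two theorems of McGerty--Nevins \cite{MN1}, \cite{MN2}.
The use of translations follows the $\Z$-algebra method of Gordon--Stafford \cite{GS}.
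Fixed loci of anti-symplectic involutions of quiver varieties are studied in \cite{HS} and \cite{Li}, and connectedness theorems for graded quiver varieties go back to Nakajima \cite{N2}.
Encoding a flag variety by a leg of a quiver is as in \cite{N1}, and our convergence condition is the ``good or ugly'' condition of \cite{GW}.

There are three limitations.
We do not treat tempered representations of $\U(p,q)$ outside $\TT(G)$.
We do not treat non-convergent quivers.
Also, our geometric condition for non-vanishing is necessary for every $\chi$, but it is shown to be sufficient only after a large translation.

\subsection*{Organization of this paper}
In \S \ref{setting}, we define the Weil representation of a quiver.
In \S \ref{result}, we state the main result, and we prove it in \S \ref{proof}.
Theorem \ref{branch} and Corollary \ref{unitary} are proven in \S \ref{app}.

\subsection*{Notation}
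Characters of connected groups are written additively and are identified with their differentials.
If a reductive group acts algebraically on a space $E$, we write $E^\nu$ for the eigenspace of a character $\nu$.
Except in Corollary \ref{unitary}, representations of real groups are Harish-Chandra modules.

\section{Weil representations of quivers}\label{setting}

\subsection{Quivers}
Let $Q$ be a finite quiver without loops, with vertex set $I \sqcup \{\infty\}$ and $I \neq \emptyset$.
We fix nonzero complex vector spaces $V_i$ of dimension $v_i$, with $V_\infty = \C$.
Put
\[
R = \bigoplus_{e \colon i \to i'} \Hom(V_i, V_{i'}),
\qquad
G_Q = \prod_{i \in I} \GL(V_i),
\qquad
\g_Q = \mathrm{Lie}(G_Q).
\]
Let $D$ be the algebra of polynomial differential operators on $R$, and set $A = D^{G_Q}$.
We filter $D$ by order, so that $\gr D = \C[W]$ with $W = R \oplus R^*$.
For $X \in \g_Q$, let $X_R$ be the vector field by which $X$ acts on $\C[R]$, and put
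\[
\Phi(X) = X_R + \frac{1}{2}\tr(X | R^*) \in D.
\]
Its symbol is denoted by $\mu_X$.
These functions are the components of the moment map $\mu \colon W \to \g_Q^*$.

\begin{defi}\label{conv}
For an integer vector $0 \leq u \leq v$ indexed by $I \sqcup \{\infty\}$, put $u' = v-u$ and
\[
\delta(u) = \sum_{e \colon i \to i'} (u_i u'_{i'} + u'_i u_{i'}) - 2\sum_i u_i u'_i.
\]
We say that $Q$ is convergent if $\delta(u) > 0$ for all $u \neq 0, v$.
\end{defi}

For example, one vertex of dimension $n$ joined to $\infty$ by $m$ arrows is convergent if and only if $m \geq 2n-1$.
A convergent quiver is connected, so that $G_Q$ acts faithfully on $R$.

Let $\mathfrak{t}_\R \subset \g_Q$ be the space of real diagonal elements.
For $\beta \in \mathfrak{t}_\R$, put
\[
\Delta(\beta) = \frac{1}{2}\sum_{w} |w(\beta)| - \sum_{\alpha > 0} |\alpha(\beta)|,
\]
where $w$ runs over the weights of $R$ with multiplicities, and $\alpha$ over the positive roots of $\g_Q$.

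\begin{lem}\label{Delta}
If $Q$ is convergent, then $\Delta(\beta) > 0$ for all $\beta \neq 0$.
\end{lem}
\begin{proof}
Give $\beta$ the entry $0$ at $\infty$, and let $u(t)_i$ be the number of entries of $\beta$ at the vertex $i$ which exceed $t$.
Since $|b-b'| = \int_\R |1_{b>t} - 1_{b'>t}| \, dt$, we have $2\Delta(\beta) = \int_\R \delta(u(t)) \, dt$.
If $\beta \neq 0$, then $u(t) \neq 0, v$ on some interval.
\end{proof}

\subsection{Real structures}
A real structure is an involution $j$ of $R$ of one of the following two types.
\begin{description}
\item[Type I]
Fix a sign $\ep_e$ for each arrow.
Let $J = (J_i)_{i \in I} \in G_Q$, where $J_i = \mathrm{diag}(1_{p_i}, -1_{q_i})$, and put $J_\infty = 1$.
Define $j$ by $x_e \mapsto \ep_e J_{i'} x_e J_i$ for $e \colon i \to i'$.
The corresponding real group is $\prod_i \U(p_i,q_i)$.
\item[Type II]
The quiver $Q$ consists of two copies of a quiver $Q_0$ glued at $\infty$, so that $R = R_0 \oplus R_0$.
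Define $j(x,y) = (y,x)$.
The corresponding real group is $G_{Q_0}$.
If $Q_0$ is convergent, then so is $Q$, since $\delta$ is the sum of the two functions $\delta$ of the copies.
\end{description}
In both types, conjugation by $j$ is an involution $\theta$ of $G_Q$, and its fixed group $K$ is connected.
Write $\g_Q = \kk \oplus \p$ and $R = R^+ \oplus R^-$ for the eigenspace decompositions.

Let $F_j$ be the $D$-module of delta functions along $R^+$.
It is generated by a vector killed by the linear functions vanishing on $R^+$ and by the constant vector fields along $R^+$.
Thus $F_j = \C[R^+] \otimes S(R^-)$, and $\Phi(\kk)$ acts on it by the natural action of $K$ twisted by a character $\gamma_j$ of $\kk$.

This is the Fock model of the Weil representation.
In type I, it is the usual one for the unitary group of signature $(\dim R^+, \dim R^-)$.
In type II, the polynomial multiples of $e^{-|x|^2}$ in $L^2(R_0)$ form the module $F_j$ after the substitution $y = -\partial_{\bar{x}}$, $\partial_y = \bar{x}$.
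In both types, $F_j$ is a tensor product over the arrows.
Each factor is the Fock model of a dual pair, up to twisting one member by $X \mapsto -{}^tX$.

For a character $\chi$ of $\g_Q$, we define an $A$-module by
\[
M_j(\chi) = F_j/(\Phi-\chi)(\g_Q)F_j.
\]
It is zero unless $\chi|_\kk - \gamma_j$ is a character $\psi$ of $K$.
We call $\chi$ \emph{admissible} if this condition holds and $\re\chi$ is $\theta$-invariant.
In type I, this means that $\chi = \sum_i \chi_i \tr_{V_i}$ with $2\chi_i \equiv \sum_{e} v_{i'} \bmod 2$, where the sum is over the arrows joining $i$ to some $i'$.
In particular, it does not depend on $J$.
In type II, the admissible characters are the differentials of the unitary characters of $G_{Q_0}$.
In both types, $\re\chi$ is rational.

If $a \in D^\nu$, then $a(\Phi-\chi)(X) = (\Phi-\chi-\nu)(X)a$.
Hence $D^\nu$ maps $M_j(\chi)$ to $M_j(\chi+\nu)$.

\section{The definition and the main result}\label{result}

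\subsection{Definition}
We identify $\mathfrak{t}_\R$ with its dual by the trace form.
Let $\mathcal{E}$ be the finite set of intersections of kernels of weights of $R$ in $\mathfrak{t}_\R$, including $\mathfrak{t}_\R$ itself.
We write $\pr_E$ for the orthogonal projection to $E \in \mathcal{E}$.

\begin{defi}\label{adapted}
Let $\chi$ be admissible.
A character $\nu = \sum_i \nu_i \tr_{V_i}$ of $G_Q$ is adapted to $\chi$ if:
\begin{enumerate}
\item $\nu$ is $\theta$-invariant, and $\sum_{i \in I} \nu_i u_i \neq 0$ for all nonzero $u$ with $0 \leq u_i \leq v_i$ $(i \in I)$;
\item $\pair{\re\chi, \pr_E(\nu)} \geq 0$ for all $E \in \mathcal{E}$;
\item the graded ring $S = \bigoplus_{k \geq 0} \C[W]^{k\nu}$ is generated by $S_1$ over $S_0$.
\end{enumerate}
\end{defi}

Such $\nu$ exists.
Indeed, choose $\eta$ satisfying (1), and put $\nu = N\re\chi + \eta$ with $N$ large and divisible.
Then (1) holds, and
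\[
\pair{\re\chi, \pr_E(\nu)} = N|\pr_E(\re\chi)|^2 + \pair{\pr_E(\re\chi), \eta} \geq 0.
\]
A multiple of $\nu$ also satisfies (3).

Let $W^s$ be the complement of the common zero set of $S_1$.
By (1), the group $G_Q$ acts freely on $W^s$ with a geometric quotient, and
\[
\MM = (\mu^{-1}(0) \cap W^s)/G_Q
\]
is a smooth Nakajima quiver variety (see \cite[\S 3]{MN2}).
Define an anti-symplectic involution of $W$ by $\tau(x,\xi) = (jx, -{}^tj\xi)$.
Its fixed space $\Lambda$ is the conormal bundle of $R^+$.
Put
\[
Z = \Lambda \cap \mu^{-1}(0),
\qquad
Z^s = Z \cap W^s,
\qquad
Y_j = Z^s/K.
\]

\subsection{Main result}
\begin{thm}\label{main}
Suppose that $Q$ is convergent.
Let $\chi$ be admissible, and let $\nu$ be adapted to $\chi$.
\begin{enumerate}
\item The $A$-module $M_j(\chi)$ is zero or irreducible.
\item Let $j$ and $j'$ be of type I, with the same signs $\ep_e$ and with $J \neq J'$.
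If $M_j(\chi) \neq 0$, then $M_j(\chi) \not\cong M_{j'}(\chi)$.
\item If $M_j(\chi) \neq 0$, then $M_j(\chi+k\nu) \neq 0$ for all $k \geq 0$.
Moreover, $M_j(\chi+k\nu) \neq 0$ for all large $k$ if and only if $Y_j \neq \emptyset$.
\item Suppose that $M_j(\chi) \neq 0$.
Then it is finite dimensional if and only if $Y_j$ is projective.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{proof}
We keep the assumptions of Theorem \ref{main}.

\subsection{Translations}
The unstable locus $W \setminus W^s$ has a Kirwan--Ness stratification, indexed by finitely many one-parameter subgroups $\beta$ of the diagonal torus.
We normalize them so that $\nu(\beta) > 0$.
Each $\beta$ is a positive multiple of the point nearest to $\nu$ in a cone defined by weights of $W$ (see \cite{Hos}).
Hence it is a positive multiple of $\pr_E(\nu)$ for some $E \in \mathcal{E}$.

We use the following case of the vanishing theorem of McGerty--Nevins.
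Their parameter $c$ is our $-\chi$.

\begin{thm}[{\cite[Theorems 1.1, 1.2]{MN1}}]\label{MN}
Suppose that $-\chi(\beta) \notin \Delta(\beta) + \Z_{\geq 0}$ for every Kirwan--Ness one-parameter subgroup $\beta$.
Let $\mathcal{I} \subset D$ be a $G_Q$-stable left ideal containing $(\Phi-\chi)(\g_Q)$.
If the singular support of $D/\mathcal{I}$ is contained in $W \setminus W^s$, then $(D/\mathcal{I})^{G_Q} = 0$, i.e., $\mathcal{I} = D$.
\end{thm}

To check the signs, let $\C^\times$ act with weight one on coordinate functions $x_1, \dots, x_m$, and let $\nu = 1$.
Then $\Delta = m/2$ and $\sum_l \partial_l x_l = \Phi + m/2$.
So the left ideal generated by $\Phi - \chi$ and the $x_l$ contains $1$ unless $-\chi = m/2$.

\begin{prop}\label{trans}
Let $N$ be an $A$-submodule of a direct sum of modules $M_j(\chi)$.
Then $D^{-k\nu}D^{k\nu}N = N$ for all $k \geq 0$.
\end{prop}
\begin{proof}
We may assume that $k \geq 1$.
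By Definition \ref{adapted} (2) and Lemma \ref{Delta}, we have
\[
-\re\chi(\beta) \leq 0 < \Delta(\beta)
\]
for every Kirwan--Ness one-parameter subgroup $\beta$.
Put $\mathcal{I} = D(\Phi-\chi)(\g_Q) + D \cdot D^{k\nu}$.
Since $G_Q$ is reductive, $\gr D^{k\nu} = S_k$, whose zero set is $W \setminus W^s$.
So Theorem \ref{MN} gives $1 \in \mathcal{I}$.
Projecting to the invariants, we obtain
\[
1 \in D^{-k\nu}D^{k\nu} + \big(D(\Phi-\chi)(\g_Q)\big)^{G_Q}.
\]
An element of the last space is of the form $\sum_l a_l(\Phi-\chi)(X_l)$, where $\sum_l a_l \otimes X_l$ is invariant.
Since $\g_Q$ is unimodular, $\sum_l [\Phi(X_l), a_l] = 0$.
Hence this element equals $\sum_l (\Phi-\chi)(X_l)a_l$, and it acts by zero on $M_j(\chi)$.
This shows that $N \subset D^{-k\nu}D^{k\nu}N$.
The other inclusion holds since $D^{-k\nu}D^{k\nu} \subset A$.
\end{proof}

\subsection{The variety $Y_j$}
We have $\tau(gw) = \theta(g)\tau(w)$ and $\mu_X \circ \tau = -\mu_{\theta X}$.
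In particular, $\mu_X|_\Lambda = 0$ for $X \in \kk$.
We give $Z$ the scheme structure defined by the functions $\mu_X|_\Lambda$ for $X \in \p$.

\begin{lem}\label{geom}
\begin{enumerate}
\item The map $\mu \colon \Lambda \to \p^*$ is a submersion along $Z^s$.
Hence $Y_j$ is empty or smooth of dimension $\dim R - \dim G_Q$.
\item For a finitely generated $K$-equivariant $\C[\Lambda]$-module $P$, the $S$-module $\bigoplus_{k \geq 0} P^{\psi+k\nu}$ is finitely generated.
\item If $w$ and $gw$ are in $Z^s$ with $g \in G_Q$, then $g \in K$.
The map $Y_j \to \MM$ is finite and injective.
\end{enumerate}
\end{lem}
\begin{proof}
At a point of $Z^s$, the map $X \mapsto d\mu_X$ is injective, since $G_Q$ acts freely.
For $X \in \p$, the covector $d\mu_X$ is $\tau$-invariant, so that it is determined by its restriction to $\Lambda$.
This proves (1).

Let $G_Q$ act on $\C$ so that $S = \C[W \times \C]^{G_Q}$.
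Since $\nu$ is $\theta$-invariant, the group $\widetilde{G} = G_Q \rtimes \pair{\tau}$ acts on $W \times \C$, with $\tau$ acting trivially on $\C$.
Luna's theorem \cite{Lu} asserts that for a reductive subgroup $\Gamma \subset \widetilde{G}$ and an affine $\widetilde{G}$-variety $T$, the map $T^\Gamma/\!/N_{\widetilde{G}}(\Gamma) \to T/\!/\widetilde{G}$ is finite.
Taking $\Gamma = \pair{\tau}$, we see that $\C[\Lambda \times \C]^K$ is finite over $S$.
The module in (2) is a module of covariants for $K$, so it is finitely generated over $\C[\Lambda \times \C]^K$.
This proves (2), and also the finiteness in (3).

Finally, if $w, gw \in Z^s$, then $gw = \tau(gw) = \theta(g)w$.
By freeness, $\theta(g) = g$.
\end{proof}

We identify $Y_j$ with its image, which is closed in $\MM$.
The tautological bundle $\mathcal{V}_i$ on $\MM$ is the bundle associated to the representation $V_i$ of $G_Q$.
By the Kirwan surjectivity theorem \cite[Theorem 1.2]{MN2}, the ring $H^*(\MM, \F_2)$ is generated by the Chern classes of the $\mathcal{V}_i$.
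In particular, $\MM$ is connected or empty, which is a theorem of Crawley-Boevey \cite{CB}.

\begin{prop}\label{conn}
The variety $Y_j$ is irreducible or empty.
For $j$ and $j'$ as in Theorem \ref{main} (2), we have $Y_j \cap Y_{j'} = \emptyset$.
\end{prop}
\begin{proof}
It suffices to consider connectedness.
In type II, we have $\Lambda = \{(x,x,\xi,-\xi)\}$, so that $Y_j$ is a quiver variety of $Q_0$.

Suppose that $j$ is of type I.
Define $\tau_0(x_e,\xi_e) = (\ep_e x_e, -\ep_e\xi_e)$.
It commutes with $G_Q$, and $\tau = J\tau_0$.
So $\Gamma = \pair{\tau_0} \cong \Z/2\Z$ acts on $\MM$ and on the bundles $\mathcal{V}_i$.

Let $w \in W^s$ represent a fixed point $y \in \MM^\Gamma$.
Then $\tau_0 w = gw$ for a unique $g = (g_i) \in G_Q$.
We have $g^2 = 1$, and $\tau_0$ acts on the fiber $\mathcal{V}_{i,y} \cong V_i$ by $g_i$.
The orbit of $w$ meets $\Lambda$ if and only if $g$ is conjugate to $J$.
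Hence $Y_j$ is the set of fixed points $y$ such that $\tau_0$ has signature $(p_i,q_i)$ on $\mathcal{V}_{i,y}$ for every $i$.
It is open and closed in $\MM^\Gamma$, and it is disjoint from $Y_{j'}$.

Write $H^*(B\Gamma, \F_2) = \F_2[z]$.
The generators of $H^*(\MM, \F_2)$ lift to equivariant Chern classes.
By the Leray--Hirsch theorem, $H^*_\Gamma(\MM, \F_2)$ is generated over $\F_2[z]$ by these classes.
Therefore, for every $c \in H^*_\Gamma(\MM, \F_2)$, the restriction $c|_y \in \F_2[z]$ is the same for all $y \in Y_j$.

On the other hand, by the localization theorem (see \cite[Chapter 3]{AP}), the map
\[
H^*_\Gamma(\MM, \F_2) \to H^*(\MM^\Gamma, \F_2)[z]
\]
becomes an isomorphism after inverting $z$.
So for each connected component of $\MM^\Gamma$, there is a class $c$ which restricts to a power of $z$ on this component and to zero on the others.
We conclude that $Y_j$ contains at most one component.
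\end{proof}

\subsection{Supports}
Put
\[
B = \bigoplus_{k \geq 0} D^{k\nu},
\qquad
\bM_j = \bigoplus_{k \geq 0} M_j(\chi+k\nu).
\]
Then $B$ is a graded subalgebra of $D$ with $\gr B = S$, and $\bM_j$ is a graded $B$-module.
We filter $F_j$ by order, so that $\gr F_j = \C[\Lambda]$, and give $\bM_j$ the quotient filtration.

Let $G' \subset G_Q$ be the kernel of $\nu$, and put $K' = K \cap G'$.
The complement of the zero set of $S_1$ in $\mathrm{Spec}\, S$ is $\Omega = W^s/G'$.
For a finitely generated $B$-module $\bN$, we write $\mathrm{supp}(\bN)$ for the support of $\gr\bN$ in $\Omega$, for any good filtration.
If $\bN$ is graded, then $\mathrm{supp}(\bN)$ is empty if and only if $\bN_k = 0$ for all large $k$.
The multiplicities along components of the support are additive in exact sequences.

Put $\widehat{Y}_j = Z^s/K'$.
Since $\nu|_K$ is non-trivial, it is a principal $\C^\times$-bundle over $Y_j$.
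So it is empty or irreducible of dimension $\dim R - \dim G_Q + 1$.
By Lemma \ref{geom}, it maps finitely and injectively to $\Omega$, and we identify it with its image.

\begin{prop}\label{supp}
\begin{enumerate}
\item The filtration of $\bM_j$ is good.
We have $\mathrm{supp}(\bM_j) \subset \widehat{Y}_j$, and the multiplicity of $\bM_j$ along $\widehat{Y}_j$ is at most one.
\item The support of a subquotient of a finite direct sum of modules $\bM_j$ is a union of some of the $\widehat{Y}_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\Phi(\kk)$ acts semisimply on $F_j$ and preserves the filtration, $\gr\bM_j$ is a quotient of
\[
\bigoplus_{k \geq 0} \C[Z]^{\psi+k\nu}.
\]
This $S$-module is finitely generated by Lemma \ref{geom} (2).
Its restriction to $\Omega$ is the direct image of a line bundle on the smooth variety $Z^s/K'$.
The map $Z^s/K' \to \Omega$ is injective, hence birational onto its image.
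This proves (1).

Let $\mu'$ be the moment map of $G'$.
Then $\widehat{\MM} = (\mu'^{-1}(0) \cap W^s)/G'$ is a closed Poisson subvariety of $\Omega$.
It is symplectic of dimension $2(\dim R - \dim G_Q + 1)$, and it contains every $\widehat{Y}_j$.
By Gabber's theorem \cite{Ga}, the radical of the annihilator of $\gr\bN$ is closed under the Poisson bracket for every finitely generated $B$-module $\bN$.
Hence the support of a subquotient as in (2) is coisotropic in $\widehat{\MM}$.
Each of its components has dimension at least $\dim R - \dim G_Q + 1$ and is contained in some $\widehat{Y}_j$.
So it is equal to $\widehat{Y}_j$.
\end{proof}

\subsection{Irreducibility and dichotomy}
We prove Theorem \ref{main} (1).
Let $N \subset M_j(\chi)$ be a nonzero $A$-submodule, and put $\bN = BN \subset \bM_j$.
By Proposition \ref{trans}, we have $\bN_k = D^{k\nu}N \neq 0$ for all $k$.
Hence $\mathrm{supp}(\bN)$ is non-empty.
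By Proposition \ref{supp}, it is $\widehat{Y}_j$, and the support of $\bM_j/\bN$ is empty.
This means that
\begin{equation}\label{large}
M_j(\chi+k\nu) = D^{k\nu}N \quad\text{for all large $k$}.
\end{equation}
Using Proposition \ref{trans} twice, we obtain
\[
M_j(\chi) = D^{-k\nu}D^{k\nu}M_j(\chi) \subset D^{-k\nu}D^{k\nu}N = N.
\]

Next, we prove (2).
Suppose that $N \subset M_j(\chi) \oplus M_{j'}(\chi)$ is the graph of an isomorphism of nonzero modules.
The module $\bN = BN$ surjects onto $BM_j(\chi)$ and onto $BM_{j'}(\chi)$.
So its support contains $\widehat{Y}_j$ and $\widehat{Y}_{j'}$, which are non-empty and disjoint.
By Proposition \ref{supp}, the support of $(\bM_j \oplus \bM_{j'})/\bN$ is empty.
As above, this implies that $N = M_j(\chi) \oplus M_{j'}(\chi)$, which is a contradiction.

\subsection{Non-vanishing and finiteness}
We prove (3).
The first assertion follows from Proposition \ref{trans}.
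If $Y_j = \emptyset$, then $M_j(\chi+k\nu) = 0$ for large $k$ by Proposition \ref{supp} (1).

Suppose that $Y_j \neq \emptyset$.
The space $M_j(\chi+k\nu)$ is the zeroth homology of the relative Lie algebra homology complex, whose $l$-th term is the $(\chi+k\nu)$-eigenspace of $\kk$ in $\wedge^l\p \otimes F_j$.
Filter it by giving $\p$ degree one.
The associated graded complex is the $(\psi+k\nu)$-eigenspace in the Koszul complex of $\mu \colon \Lambda \to \p^*$.
By Lemma \ref{geom} (1), the first Koszul homology vanishes on $\Lambda \cap W^s$.
By Lemma \ref{geom} (2), its $(\psi+k\nu)$-eigenspace is therefore zero for large $k$.
For such $k$, the last differential is strict, so that
\[
\gr M_j(\chi+k\nu) = \C[Z]^{\psi+k\nu}.
\]
The right hand side is nonzero for large $k$, since the sum of these spaces has support $\widehat{Y}_j \neq \emptyset$.

Finally, we prove (4).
The sheaf of $\gr\bM_j$ on $\mathrm{Proj}\, S$ has support $Y_j$.
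Note that each $D^{\pm k\nu}$ is a finitely generated right $A$-module, since its associated graded is a module of covariants.

If $Y_j$ is projective, then $M_j(\chi+k\nu)$ is finite dimensional for large $k$ by Serre's theorem.
Hence so is $M_j(\chi) = D^{-k\nu}M_j(\chi+k\nu)$.
Conversely, if $M_j(\chi)$ is finite dimensional, then so is $M_j(\chi+k\nu)$ for large $k$ by \eqref{large}.
Then $S_0$ acts on the large degree part of $\gr\bM_j$ through a finite dimensional quotient.
So the closed subset $Y_j \subset \mathrm{Proj}\, S$ lies over a finite subset of $\mathrm{Spec}\, S_0$, and it is projective.
This completes the proof of Theorem \ref{main}.

\section{Restrictions of representations}\label{app}
In this section, we prove Theorem \ref{branch} and Corollary \ref{unitary}.
In type II, all quivers, complex groups and Lie algebras below are to be doubled.

\subsection{Legs}
For a space $V$ of dimension $n$, the leg of $V$ is the quiver
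\[
V^{(1)} \to V^{(2)} \to \dots \to V^{(n)} = V,
\qquad \dim V^{(k)} = k,
\]
with all signs equal to $+1$.
Put $G_\leg = \prod_{k<n} \GL(V^{(k)})$.
We write $\g_\leg$, $D_\leg$ and $F_\leg$ for its Lie algebra, the Weyl algebra and the Fock module.

\begin{lem}\label{leg}
Let $\rho \in \TT(\U(V))$ or $\rho \in \TT(\GL(V))$.
Then there exist a real structure on the leg extending that of $V$, and characters $\chi_\rho$ of $\g_\leg$ and $c_\rho$ of $\gl(V)$ with $\theta$-invariant real parts, such that $\rho$ is a quotient of
\[
\big(F_\leg/(\Phi-\chi_\rho)(\g_\leg)F_\leg\big) \otimes c_\rho.
\]
In type I, the characters $\chi_\rho$ and $c_\rho$ depend only on the infinitesimal character of $\rho$.
Moreover, $\rho$ is determined by its infinitesimal character and the signatures of the $V^{(k)}$.
\end{lem}
\begin{proof}
We argue by induction on $n$, the case $n=1$ being trivial.
Consider type I, where we also allow twists of $\rho$ by half-integral powers of $\det$.
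Let $a$ be the largest entry of the infinitesimal character of $\rho$, and put $c_\rho = a \cdot \tr$.
The infinitesimal character of $\rho \otimes (-c_\rho)$ has the entry $0$.

By Paul's theorem \cite[Theorem 3.4]{P} (see also \cite[Theorem 3.14]{At} and \cite[Theorem 4.1]{I}), such a representation has a nonzero theta lift to $\U(V^\flat)$ for some hermitian space $V^\flat$ of dimension $n-1$.
The lift is a (limit of) discrete series, and its infinitesimal character is obtained by deleting one entry $0$, up to a sign fixed by the conventions.
Let $\rho^\flat$ be the contragredient of the lift, and let $F$ be the Fock module of the arrow $V^\flat \to V$.
Then $\rho \otimes (-c_\rho)$ is a quotient of the $\gl(V^\flat)$-coinvariants of $\rho^\flat \otimes F$.
It is the unique irreducible quotient by \cite{Ho2}.
Now apply the induction hypothesis to $\rho^\flat$, and let $\chi_\rho$ be $-c_{\rho^\flat}$ at the vertex $V^\flat$.

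In type II, $\rho$ is induced from unitary characters $\xi_1, \dots, \xi_n$ of $\C^\times$.
Let $c_\rho$ be the differential of $\xi_n \circ \det$.
By \cite{AB}, the unitary principal series of $\GL_n(\C)$ induced from $\xi_1\xi_n^{-1}, \dots, \xi_{n-1}\xi_n^{-1}, 1$ is the theta lift of a unitary principal series of $\GL_{n-1}(\C)$.
We conclude in the same way.
\end{proof}

\begin{lem}\label{inv}
For every character $\chi$ of $\g_\leg$, we have
\[
D_\leg^{G_\leg} \subset \Phi(\UU(\gl(V))) + (\Phi-\chi)(\g_\leg)D_\leg.
\]
\end{lem}
\begin{proof}
Let $n \geq 2$, and write $D_\leg = D^\flat \otimes D'$, where $D'$ belongs to the last arrow $V^\flat \to V$.
We work modulo the right ideal $(\Phi-\chi)(\g_\leg)D_\leg$, which is $G_\leg$-stable.
By induction, an invariant element is congruent to an element of $\Phi(\UU(\gl(V^\flat))) \otimes D'$.
For $X \in \gl(V^\flat)$, we have
\[
\Phi(X)y \otimes y' \equiv y \otimes (\chi(X) - \Phi(X))y'.
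\]
So the element is congruent to one in $1 \otimes D'$.
After averaging, it lies in $1 \otimes (D')^{\GL(V^\flat)}$.
The latter algebra is the image of $\UU(\gl(V))$ by classical invariant theory \cite{Ho1}.
\end{proof}

\subsection{The quiver of a standard pair}
Let $H \subset G$ be a standard pair, and let $\pi \in \TT(G)$ and $\sigma \in \TT(H)$.
Attach to each $V_a$ the leg given by the corresponding factor of $\pi$.
Attach to each $W_i$ with $i \neq \infty$ the leg given by the corresponding factor of $\sigma^\vee$.
Then replace the last arrow $V_a^{(n_a-1)} \to V_a$, where $n_a = \dim V_a$, by the arrows
\[
V_a^{(n_a-1)} \to W_{i(e)} \qquad (e \in E_a),
\]
with the signs appearing in the decomposition of $V_a$.
We obtain a quiver $\widetilde{Q}$ with a real structure, in which $W_\infty$ is the vertex $\infty$.
Its group $G_{\widetilde{Q}}$ is the product of $H_\C$ and the groups $G_\leg$.
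By Lemma \ref{leg}, the space $M(\pi,\sigma)$ is a quotient of the coinvariants of the Fock module for a character $\widetilde{\chi}$ of $\g_{\widetilde{Q}}$.

Consider a connected component of $\widetilde{Q}$ not containing $\infty$.
The scalars on this component act trivially on $R$.
We choose a leg of $\pi$ in it, and identify the first vertex of this leg with $\infty$.
If this vertex is a negative line, we change the signs of its arrows.
Doing this for each such component, we obtain a connected quiver $Q$ with the same $R$, $j$ and $F_j$, and with $A = D^{G_Q} = D^{G_{\widetilde{Q}}}$.
Let $\chi$ be the restriction of $\widetilde{\chi}$ to $\g_Q$.
We have a surjection
\begin{equation}\label{surj}
M_j(\chi) \twoheadrightarrow M(\pi,\sigma).
\end{equation}

\begin{lem}\label{good}
The quiver $Q$ is convergent.
\end{lem}
\begin{proof}
It suffices to treat the undoubled quiver.
Identifying vertices of dimension one does not change $\delta$, so we compute on $\widetilde{Q}$.

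For a leg of length $n$, let $u_k$ and $u'_k = k-u_k$ be the entries at $V^{(k)}$, and put $d_k = u_k - u_{k-1}$ with $u_0 = 0$.
The contribution of the arrows and of the first $n-1$ vertices to $\delta(u)$ is
\[
\sum_{k=1}^{n-1} (u_ku'_{k+1} + u'_ku_{k+1} - 2u_ku'_k)
= u_nu'_n + \sum_{k=1}^n d_k(d_k-1) \geq u_nu'_n.
\]
If equality holds, then each $d_k$ is $0$ or $1$.
In this case, $u_n = 0$ implies that all $u_k$ are zero, and $u'_n = 0$ implies that all $u'_k$ are zero.

Now write $u_i$ and $u'_i$ for the entries at $W_i$.
For the leg of $V_a$, the role of $u_n$ is played by $\sum_{e \in E_a} u_{i(e)}$.
Let $m_i \geq 1$ be the total number of occurrences of $W_i$.
Summing over all legs and subtracting $2\sum_i u_iu'_i$, we obtain
\[
\delta(u) \geq \sum_{i \neq \infty} (m_i-1)u_iu'_i + \sum_a \sum_{\substack{e, e' \in E_a \\ e \neq e'}} u_{i(e)}u'_{i(e')} \geq 0.
\]
Suppose that $\delta(u) = 0$.
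If $V_a$ has at least two summands, then $u$ vanishes on all of them or $u'$ does.
The same holds if $V_a$ has a single summand $W_i$, since then $m_i \geq 2$.
By the equality case above, this property extends along the legs.
So on each component of $\widetilde{Q}$, either $u$ or $u'$ vanishes.
Since $Q$ is connected, $u = 0$ or $u = v$.
\end{proof}

\subsection{Proof of Theorem \ref{branch}}
The last arrows of the legs of $\pi$, together with the twists $c_\rho$, define a homomorphism $\Phi_\pi \colon \UU(\g) \to D$.
It maps $\UU(\g)^H$ to $A$, and \eqref{surj} is equivariant for $\UU(\g)^H$.
We claim that
\begin{equation}\label{A}
A = \Phi_\pi(\UU(\g)^H) + \big((\Phi-\widetilde{\chi})(\g_{\widetilde{Q}})D\big)^{G_{\widetilde{Q}}}.
\end{equation}
Indeed, by Lemma \ref{inv}, each element of $A$ is congruent modulo $(\Phi-\widetilde{\chi})(\g_{\widetilde{Q}})D$ to an element in the image of $\UU(\g) \otimes \UU(\h)$.
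Here, $\UU(\h)$ acts through the legs of $\sigma^\vee$.
Using the relations at the vertices $W_i$, we eliminate $\UU(\h)$ as in the proof of that lemma.
Averaging over $G_{\widetilde{Q}}$ gives \eqref{A}.

The second summand in \eqref{A} acts by zero on the coinvariants for $\widetilde{\chi}$.
Hence $M(\pi,\sigma)$ is a quotient $A$-module of $M_j(\chi)$, on which $A$ and $\UU(\g)^H$ act by the same operators.
If it is nonzero, then $\chi$ is admissible.
By Lemma \ref{good} and Theorem \ref{main} (1), the map \eqref{surj} is then an isomorphism of irreducible modules.
This proves (1).

We show (2).
The center of $\UU(\h)$ is contained in $\UU(\g)^H$, and it acts on $M(\pi,\sigma)$ by the infinitesimal character of $\sigma$.
So $\sigma$ and $\sigma'$ have the same infinitesimal character.
In type II, this already determines a tempered representation.
Indeed, a unitary character $z \mapsto z^s\bar{z}^{-\bar{s}}$ is determined by $s$, and the exponents $s$ of the inducing characters form one half of the infinitesimal character.

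In type I, Lemma \ref{leg} shows that $\sigma$ and $\sigma'$ give the same quiver, the same signs $\ep_e$ and the same character $\widetilde{\chi}$.
By \eqref{A}, the given isomorphism is an isomorphism $M_j(\chi) \cong M_{j'}(\chi)$ of $A$-modules.
Theorem \ref{main} (2) implies that $J = J'$.
So the legs of $\sigma^\vee$ and $\sigma'^\vee$ have the same signatures, and $\sigma \cong \sigma'$ by Lemma \ref{leg}.

\subsection{Proof of Corollary \ref{unitary}}
Let $\pi_0$ and $\sigma_0$ be the Harish-Chandra modules of the unitary representations $\pi$ and $\sigma$.
Direct integrals are compatible with smooth vectors (see \cite{Go}), and $\pi_0$ has countable dimension.
Hence for almost every $\sigma$, we have an $\h$-equivariant map
\[
\pi_0 \to \sigma_0 \otimes \HH_\sigma, \qquad x \mapsto x_\sigma,
\]
whose image is dense in $\sigma \,\widehat\otimes\, \HH_\sigma$.
It is induced by a linear map $M(\pi,\sigma) \to \HH_\sigma$ with dense image.

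Let $b \in \UU(\g)^H$, and let $b^*$ be its formal adjoint.
For $x, y \in \pi_0$, the identity $\pair{Tbx, y} = \pair{Tx, b^*y}$ holds for $T = \pi(h)$ with $h \in H$.
So it holds for every $T$ in the von Neumann algebra generated by $\pi(H)$, and in particular for the diagonal operators.
Therefore, outside a null set independent of $b$, $x$ and $y$, we have
\[
\pair{(bx)_\sigma, y_\sigma} = \pair{x_\sigma, (b^*y)_\sigma}.
\]
It follows that the kernel of $M(\pi,\sigma) \to \HH_\sigma$ is stable under $\UU(\g)^H$.
If $\sigma \in \TT(H)$ and $\HH_\sigma \neq 0$, then this kernel is zero by Theorem \ref{branch} (1).
This completes the proof.

\end{document}
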